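\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{The explosion threshold for the stochastic reaction-diffusion equation with super-linear multiplicative noise and dissipative forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
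\maketitle

\begin{abstract}
We identify the exponent at which solutions to $\frac{\partial u}{\partial t}=\A u+f(u)+\sigma(u)\dot W$ on a bounded domain of $\R^d$ begin to explode, when $f$ is dissipative of order $\beta$, $\sigma$ grows with order $\gamma$, and the noise has roughness $\eta\in(0,1)$. It is $\gamma=1+(1-\eta)\max\{\frac{\beta-1}{2},\frac1d\}$. Solutions are global below this value, and for white and Riesz noises they explode with positive probability above it. On the dissipative part of the critical curve, the size of the coefficients decides. For $\eta=0$ the picture changes: if the covariance is continuous and nondegenerate, then no power $\sigma(u)=|u|^\gamma$ causes explosion, even without dissipation.
\end{abstract}

\section{Introduction}

How much dissipation is needed to keep the solution of a stochastic reaction-diffusion equation finite? We study this question for
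\begin{equation}\label{eq:SRDE}
\begin{cases}
\displaystyle\frac{\partial u}{\partial t}(t,x)=\A u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot W(t,x), & x\in D,\\
u(t,x)=0, & x\in\partial D,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $D\subset\R^d$ is a smooth bounded domain, $\A$ is elliptic, and $\dot W$ is Gaussian and white in time. The model coefficients are
\begin{equation}\label{eq:model}
f(u)=-K_1|u|^{\beta-1}u,\qquad \sigma(u)=K_2|u|^\gamma,\qquad \beta,\gamma>1.
\end{equation}
A number $\eta\in[0,1)$ measures the spatial roughness of the noise. It is $\frac12$ for space-time white noise on an interval and $0$ for a bounded covariance. The Riesz noise with covariance $|x-y|^{-2\eta}$ has roughness $\eta$.

Two mechanisms are known to prevent explosion. They correspond to the exponents
\begin{equation}\label{eq:gammas}
\gamma_1=1+\frac{(1-\eta)(\beta-1)}{2},\qquad \gamma_2=1+\frac{1-\eta}{d}.
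\end{equation}
The first is dissipation. Salins \cite{s-2022} proved that solutions are global when $\gamma<\gamma_1$, and Han and Yi \cite{hy} gave a related condition on $\R^d$. For $\eta=0$, $\gamma_1=\frac{\beta+1}2$ is the exponent produced by It\^o's formula in $L^p$, and equality can be reached under a coercivity condition on the coefficients \cite{av}. See \cite{agv} for a local theory in scaling-critical spaces.

The second mechanism is control of the $L^1$ norm, and it works when $f=0$. For white noise, where $\gamma_2=\frac32$, Mueller \cite{m-1991,m-1998} excluded explosion for $\gamma<\frac32$, and Salins \cite{s-2025} did so for $\gamma=\frac32$. For nonnegative solutions with Riesz noise, Franzova \cite{franzova} treated $\gamma<\gamma_2$, and Salins and Zhang \cite{sz-2025} reached $\gamma=\gamma_2$.

Less is known in the other direction. For white noise and $f=0$, Mueller \cite{m-2000}, building on work with Sowers \cite{ms-1993}, proved explosion for $\gamma>\frac32$. Salins and Zhang \cite{sz-2025} conjectured that $\gamma_2$ is also the threshold for Riesz noise. We know of no earlier result in which the noise causes explosion against a super-linear dissipative force.

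We prove three theorems.
\begin{itemize}
\item Theorem \ref{thm:global} extends the theorem of \cite{s-2022} to all $\gamma<\max\{\gamma_1,\gamma_2\}$, to a larger class of noises, and to the critical case $\gamma=\gamma_1$ when $K_1K_2^{-2/(1-\eta)}$ is large.
\item Theorem \ref{thm:explosion} shows that this is optimal for every $d$, $\beta$ and $\eta>0$. With white or Riesz noise, solutions explode with positive probability if $\gamma>\max\{\gamma_1,\gamma_2\}$, and also if $\gamma=\gamma_1>\gamma_2$ and $K_1$ is small. The case $f=0$ proves the conjecture of \cite{sz-2025} for Dirichlet boundary conditions.
\item Theorem \ref{thm:smooth} shows that for a continuous, nondegenerate covariance the It\^o condition $\gamma<\frac{\beta+1}{2}$ can be dropped entirely for \eqref{eq:model}. The closest result is that of Chen and Zhang \cite{cz}. Their noise is constant in space, which allows a comparison with a scalar equation.
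\end{itemize}

A scaling calculation explains \eqref{eq:gammas}. A peak of height $h$ and width $\sqrt s$ is flattened by diffusion in time $s$. During that time the noise changes it by a relative amount whose variance is about $h^{2\gamma-2}s^{1-\eta}$. The two effects balance when
\begin{equation}\label{eq:mu}
h=s^{-\mu},\qquad \mu:=\frac{1-\eta}{2(\gamma-1)}.
\end{equation}
Dissipation removes a fraction $K_1s^{1-\mu(\beta-1)}$ of such a peak, and its mass is $s^{d/2-\mu}$. Both tend to zero with $s$ exactly when $\gamma>\max\{\gamma_1,\gamma_2\}$. In that case one peak has enough mass to produce many higher ones. This is the idea behind the branching argument of \cite{ms-1993,m-2000}. That argument relies on the independence properties of white noise, and it does not control the mass that dissipation removes from high, thin peaks.

We count the peaks of all sizes at once with the functional
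\begin{equation}\label{eq:intro-Y}
\int_0^\infty\!\!\int_D s^{-n\mu}\,\phi\big(s^\mu S(s)u(t)(x)\big)\,dx\,ds,
\end{equation}
where $S$ is the semigroup generated by $\A$. Because of the smoothing, It\^o's formula applies to \eqref{eq:intro-Y} even for rough noise. The contribution of $\A$ is a derivative in $s$ and can be computed exactly. If $\phi(z)=|z|^n$ near zero, it contains the term $-\int_D|u|^n$, which leads to global existence. For explosion we take $n=\frac{d+2}{2\mu}$ and a function $\phi$ that is positive at infinity but behaves like $-\e|z|^n$ near zero. The drift then contains $+\e\int_D|u|^n$, and this term absorbs the dissipation. The functional \eqref{eq:intro-Y} takes the place of the $L^1$ norm, which serves as a Lyapunov function in \cite{sz-2026} for explosion caused by an accretive force.

Section \ref{S:assum} contains the assumptions and the statements, and Section \ref{S:estimates} develops the calculus for \eqref{eq:intro-Y}. The three theorems are proved in Sections \ref{S:global}--\ref{S:smooth}. Section \ref{S:comparison} compares them with \cite{s-2022} and lists what remains open.

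\section{Notation, assumptions and main results}\label{S:assum}

\subsection{Notation}
We write $|v|_p$ for the norm of $L^p(D)$ and $\langle v,w\rangle=\int_Dvw\,dx$. The space $C_0(\bar D)$ consists of the continuous functions that vanish on $\partial D$, with the supremum norm. The letters $C$ and $c$ denote positive constants that may change between lines.

\subsection{Assumptions}

\begin{assumption}\label{a:A}
$\A=\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where the matrix $(a_{ij})$ is symmetric, uniformly elliptic and of class $C^1(\bar D)$. The initial datum $u_0$ belongs to $C_0(\bar D)$.
\end{assumption}

We use the following classical facts (see \cite{davies}). The Dirichlet semigroup $S(t)$ is strongly continuous on $C_0(\bar D)$ and on $L^p(D)$ for $p<\infty$. Its norm on each $L^p(D)$, $1\le p\le\infty$, decays exponentially. Its kernel is symmetric and satisfies
\begin{equation}\label{eq:gauss}
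0\le K(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad \int_DK(t,x,y)\,dy\le1.
\end{equation}
Hence $v^*:=\sup_{s>0}S(s)|v|$ is bounded by a multiple of the Hardy--Littlewood maximal function, and
\begin{equation}\label{eq:maximal}
|v^*|_p\le C_p|v|_p,\qquad p>1.
\end{equation}

\begin{assumption}\label{a:W}
Formally $W(t,x)=\sum_jg_j(x)B_j(t)$, where the $B_j$ are independent Brownian motions. There is $\eta\in[0,1)$ with $\eta\le\frac d2$ such that
\begin{equation}\label{eq:W}
\|\psi\|_W^2:=\sum_j\langle\psi,g_j\rangle^2\le C|\psi|_{p_0}^2\quad\text{for all }\psi\in L^{p_0}(D),\qquad p_0:=\frac{d}{d-\eta}.
\end{equation}
\end{assumption}

If the noise has covariance kernel $\Lambda$, then $\|\psi\|_W^2=\int_D\int_D\psi(x)\psi(y)\Lambda(x,y)\,dx\,dy$. A bounded $\Lambda$ satisfies \eqref{eq:W} with $\eta=0$. By the Hardy--Littlewood--Sobolev inequality, \eqref{eq:W} holds for the \emph{Riesz noise} $\Lambda(x,y)=|x-y|^{-2\eta}$, where $0<\eta<\min\{1,\frac d2\}$. \emph{White noise} means $d=1$, $\eta=\frac12$ and $\|\psi\|_W=|\psi|_2$. These two examples realize every admissible pair $(d,\eta)$ with $\eta>0$. Section \ref{S:comparison} shows that all the noises of \cite{s-2022} satisfy Assumption \ref{a:W}.

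\begin{assumption}\label{a:f}
The functions $f$ and $\sigma$ are continuous. For some $\beta,\gamma>1$, $K_0,K_1\ge0$ and $K_2>0$,
\[
f(u)\sgn(u)\le K_0-K_1|u|^\beta,\qquad |\sigma(u)|\le K_2(1+|u|^\gamma),\qquad u\in\R.
\]
\end{assumption}

Note that $K_1=0$ is allowed. The numbers $\gamma_1,\gamma_2,\mu$ are always those of \eqref{eq:gammas}--\eqref{eq:mu}. Thus $\gamma\le\gamma_1$ is equivalent to $\beta\ge1+\frac1\mu$, and $\gamma\le\gamma_2$ is equivalent to $\mu\ge\frac d2$.

\subsection{Main results}

\begin{definition}
A \emph{local mild solution} is a continuous adapted $C_0(\bar D)$-valued process satisfying
\[
u(t)=S(t)u_0+\int_0^tS(t-r)f(u(r))\,dr+\int_0^tS(t-r)\sigma(u(r))\,dW(r)
\]
up to each of the times $T_N=\inf\{t:|u(t)|_\infty\ge N\}$. Its \emph{explosion time} is $T_\infty=\sup_NT_N$. It is \emph{global} if $T_\infty=\infty$ almost surely.
\end{definition}

If $f$ and $\sigma$ are locally Lipschitz, truncation and Picard iteration give a unique local mild solution.

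\begin{theorem}\label{thm:global}
Let Assumptions \ref{a:A}--\ref{a:f} hold. There is a constant $C_*=C_*(D,\A,W,\eta,\gamma)$ such that every local mild solution is global in each of the following cases.
\begin{enumerate}[(a)]
\item $\gamma<\gamma_1$ and $K_1>0$.
\item $\gamma=\gamma_1$ and $K_1\ge C_*K_2^{2/(1-\eta)}$.
\item $\gamma<\gamma_2$.
\item $\gamma=\gamma_2$, and either the noise is white, or it has a nonnegative covariance kernel and $\sigma$ does not change sign near $+\infty$ or near $-\infty$.
\end{enumerate}
\end{theorem}

Part (a) contains the theorem of \cite{s-2022}. The exponent in (c) and (d) is that of \cite{m-1991,franzova,s-2025,sz-2025}. Here we allow at the same time a drift, solutions of both signs, and merely continuous coefficients.

\begin{theorem}\label{thm:explosion}
Let Assumption \ref{a:A} hold and let $\dot W$ be white noise or Riesz noise. Let $f$ and $\sigma$ be locally Lipschitz, and suppose that for some $\gamma>\gamma_2$ and $K_2,K_3>0$,
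\[
K_3|u|^\gamma\le\sigma(u)\le K_2(1+|u|^\gamma),\qquad u\in\R.
\]
For Riesz noise, suppose also that $\sigma(0)=0\le f(0)$, and consider only nonnegative initial data. There is $c_*=c_*(D,\A,\eta,\sigma)>0$ such that the following hold whenever
\begin{equation}\label{eq:weak-f}
\limsup_{|u|\to\infty}\frac{|f(u)|}{|u|^{1+1/\mu}}<c_*.
\end{equation}
\begin{enumerate}[(a)]
\item If $u_0=\lambda\psi$ with $0\ne\psi\in C_0(\bar D)$, then $\Pro(T_\infty\le C\lambda^{-1/\mu})\ge1-C\lambda^{-\eta/\mu}$ for all large $\lambda$, with $C$ independent of $\lambda$.
\item If $\sigma(u_0)$ is not identically zero, then $\Pro(T_\infty<t)>0$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:phase}
Consider \eqref{eq:model} with $K_1,K_2>0$, white or Riesz noise, and $u_0\ge0$ not identically zero.
\begin{enumerate}[(a)]
\item If $\gamma<\gamma_1$ or $\gamma\le\gamma_2$, the solution is global.
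\item If $\gamma>\max\{\gamma_1,\gamma_2\}$, it explodes with positive probability.
\item If $\gamma=\gamma_1>\gamma_2$, then with the other data fixed there is $K_c\in(0,\infty)$ such that the solution is global for $K_1>K_c$ and explodes with positive probability for $K_1<K_c$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:smooth}
Let Assumptions \ref{a:A} and \ref{a:f} hold, and let $g=(g_j)_j:\bar D\to\ell^2$ be continuous. Suppose that $\sigma(u)/|u|^\gamma$ has nonzero limits as $u\to+\infty$ and as $u\to-\infty$. Every local mild solution is global in each of the following cases.
\begin{enumerate}[(a)]
\item $g(x)\ne0$ for all $x\in\bar D$. Here $\gamma>1$ is arbitrary and $K_1$ may be zero.
\item $\gamma=\frac{\beta+1}{2}$ and $K_1>0$.
\end{enumerate}
\end{theorem}

\section{Estimates}\label{S:estimates}

\subsection{The stochastic convolution and linear equations}

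Set $\vt=2\eta/d\in[0,1]$, so that $p_0=2/(2-\vt)$. Suppose that $\Sigma^2\le a^{1-\vt}b$ for nonnegative functions $a$ and $b$. Then $w^2\Sigma^2\le(|w|a)^{1-\vt}\,|w|^{1+\vt}b$ for any function $w$. By \eqref{eq:W} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\|w\Sigma\|_W^2\le C\Big(\int_D|w|a\Big)^{1-\vt}\int_D|w|^{1+\vt}b.
\end{equation}
For $w=K(s,x,\cdot)$ we have $w^\vt\le Cs^{-\eta}$, and therefore
\begin{equation}\label{eq:holder-K}
\|K(s,x,\cdot)\Sigma\|_W^2\le Cs^{-\eta}\,\big(S(s)a(x)\big)^{1-\vt}\,S(s)b(x).
\end{equation}
One may always take $a=1$ and $b=\Sigma^2$.

The next two propositions are versions of the factorization estimate \cite{dpz,c-2003} and of the comparison principle \cite{kotelenez}. Their proofs under Assumption \ref{a:W} are in the appendix. For the rest of the paper we fix
\[
p>\frac{d+2}{1-\eta}.
\]

\begin{proposition}\label{prop:conv}
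Let $\lambda\ge0$ and let $\Sigma$ be predictable with $\E\int_0^T|\Sigma|_p^p\,dt<\infty$. Then
$Z_\lambda^\Sigma(t)=\int_0^te^{-\lambda(t-r)}S(t-r)\Sigma(r)\,dW(r)$
is continuous in $C_0(\bar D)$, and
\[
\E\sup_{t\le T}|Z^\Sigma_\lambda(t)|_\infty^p\le C_{T,\lambda}\,\E\int_0^T|\Sigma(t)|_p^p\,dt,\qquad \lim_{\lambda\to\infty}C_{T,\lambda}=0.
\]
\end{proposition}

By stopping, $Z^\Sigma_0$ is almost surely bounded on any bounded stochastic interval $[0,\tau)$ for which $\int_0^\tau|\Sigma|_p^p\,dt<\infty$ almost surely.

\begin{proposition}\label{prop:pos}
Let $y$ be a continuous mild solution, up to a stopping time, of
\[
dy=(\A y+F)\,dt+\Sigma\,dW,\qquad y(0)\ge0.
\]
Suppose that $F$ and $\Sigma$ are predictable, $F$ is bounded, $F\ge-C|y|$ and $|\Sigma|\le C|y|$. Then $y\ge0$.
\end{proposition}

It suffices that the bounds hold along a localizing sequence of stopping times.

\subsection{A Lyapunov functional over all scales}

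For $v\in C_0(\bar D)$ we write
\[
v_s=S(s)v,\qquad z=z(s,x)=s^\mu v_s(x),\qquad \iint=\int_0^\infty\!\!\int_D dx\,ds.
\]
Set $\kappa=2\gamma-1+\vt$ and fix $n>\kappa$. Note that $\kappa>1+\vt$.

\begin{lemma}\label{lem:max}
If $0<e<b<n$ and $\delta>0$, then
\[
\Big|\int_0^\infty s^{-1-e\mu}S(s)\big[(|z(s,\cdot)|\wedge\delta)^b\big]\,ds\Big|_{n/e}\le C\delta^{b-e}|v|_n^e,
\]
where $C$ does not depend on $\delta$ or $v$.
\end{lemma}

\begin{proof}
Let $\bar v=\big(((v^*)^b)^*\big)^{1/b}$. Two applications of \eqref{eq:maximal} give $|\bar v|_n\le C|v|_n$. The integrand is at most $s^{-1-e\mu}(s^\mu\bar v\wedge\delta)^b$, whose integral in $s$ equals $C\delta^{b-e}\bar v^e$.
\end{proof}

Call $\phi:\R\to\R$ a \emph{profile} if it is even and $C^1$, $\phi'$ is locally absolutely continuous, the finite limit $\phi_0=\lim_{z\to0}\phi(z)/|z|^n$ exists, and
\[
0\le\phi''(z)\le C|z|^{n-2},\qquad |n\phi(z)-z\phi'(z)|\le C|z|^{n+1}.
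\]
We use the convention $\phi''(0)=0$, and define
\[
\Y_\phi(v)=\iint s^{-n\mu}\phi(z),\qquad \Psi_\phi=\int_0^\infty s^{(1-n)\mu}S(s)[\phi'(z(s,\cdot))]\,ds.
\]

In the rest of this section, $v$ is a continuous mild solution of $dv=(\A v+F)\,dt+\Sigma\,dW$, and $v,F,\Sigma$ are bounded after localization. We suppose that for some $L>0$,
\begin{equation}\label{eq:adm}
\Sigma^2\le L^2|v|^{1-\vt}(1+|v|)^\kappa,\qquad\text{and either $v\ge0$ or $\vt=1$.}
\end{equation}
Then \eqref{eq:holder-K} gives
\begin{equation}\label{eq:local-qv}
\|K(s,x,\cdot)\Sigma\|_W^2\le CL^2s^{-\eta}|v_s(x)|^{1-\vt}\,S(s)[(1+|v|)^\kappa](x).
\end{equation}

\begin{lemma}\label{lem:ito}
For every profile $\phi$,
\begin{equation}\label{eq:ito}
d\Y_\phi(v)=\big(-\phi_0|v|_n^n+P_\phi+Q_\phi+\langle F,\Psi_\phi\rangle\big)\,dt+\langle\Psi_\phi\Sigma,dW\rangle,
\end{equation}
where
\[
P_\phi=\mu\iint s^{-1-n\mu}\big(n\phi(z)-z\phi'(z)\big),\qquad
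Q_\phi=\frac12\iint s^{(2-n)\mu}\phi''(z)\|K(s,x,\cdot)\Sigma\|_W^2.
\]
\end{lemma}

\begin{proof}
Testing the equation against $K(s,x,\cdot)$ shows that, for fixed $s$ and $x$,
\[
dv_s(x)=\big(\partial_sv_s(x)+S(s)F(x)\big)\,dt+\langle K(s,x,\cdot)\Sigma,dW\rangle.
\]
It\^o's formula holds for functions with a locally absolutely continuous derivative, by the It\^o--Tanaka and occupation time formulas. Apply it to $s^{-n\mu}\phi(z)$ and integrate over $[s_0,s_1]\times D$, using the stochastic Fubini theorem. The term containing $\partial_sv_s$ has integrand
\[
s^{(1-n)\mu}\phi'(z)\,\partial_sv_s=\partial_s\big(s^{-n\mu}\phi(z)\big)+\mu s^{-1-n\mu}\big(n\phi(z)-z\phi'(z)\big).
\]
The quantity $s^{-n\mu}\phi(z)$ tends boundedly to $\phi_0|v|^n$ as $s\to0$, and to $0$ as $s\to\infty$. By \eqref{eq:local-qv} and the exponential decay of $|v_s|_\infty$, the integrands defining $\Y_\phi,\Psi_\phi,P_\phi,Q_\phi$ are all bounded by $C(1+s^{\mu-1}+s^{-\eta})e^{-cs}$. We may therefore let $s_0\to0$ and $s_1\to\infty$.
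\end{proof}

The most important profile is the truncated power
\begin{equation}\label{eq:H}
H(z)=\begin{cases}|z|^n,&|z|\le\delta,\\ \delta^n+n\delta^{n-1}(|z|-\delta),&|z|>\delta.\end{cases}
\end{equation}
It has $H_0=1$, and direct calculation gives
\begin{equation}\label{eq:PH}
P_H=\mu n(n-1)\delta^{n-1}\iint s^{-1-n\mu}(|z|-\delta)^+.
\end{equation}

\begin{lemma}\label{lem:QH}
There is $c=c(D,\A,W,\eta,\gamma,n)>0$ such that the choice $\delta^{2\gamma-2}=cL^{-2}$ gives
\[
Q_H\le\tfrac14(1+|v|_n^n).
\]
\end{lemma}

\begin{proof}
Take $b=n-1-\vt$ and $e=n-\kappa$, so that $b-e=2\gamma-2$. Since $(2\gamma-2)\mu=1-\eta$, we have $(2-n)\mu-\eta-(1-\vt)\mu=-1-e\mu$. By \eqref{eq:local-qv} and the symmetry of $S(s)$,
\[
Q_H\le CL^2\Big\langle(1+|v|)^\kappa,\ \int_0^\infty s^{-1-e\mu}S(s)\big[(|z|\wedge\delta)^b\big]\,ds\Big\rangle.
\]
H\"older's inequality and Lemma \ref{lem:max} bound this by $CL^2\delta^{2\gamma-2}(1+|v|_n^n)$.
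\end{proof}

From now on, $\delta$ in \eqref{eq:H} has the value given by Lemma \ref{lem:QH}.

\section{Proof of Theorem \ref{thm:global}}\label{S:global}

In case (a) we have $1+\frac1\mu<\beta$. After enlarging $K_0$, Assumption \ref{a:f} then holds with $1+\frac1\mu$ in place of $\beta$ and with $K_1$ as large as we like. So (a) follows from (b). In cases (c) and (d) we may take $K_1=0$.

We begin by bounding $u$ by a nonnegative process. Fix $T>0$ and $R\ge2$. For colored noise in case (d), take $R$ so large that $\sigma$ does not change sign on $(R,\infty)$ or on $(-\infty,-R)$. Let $Z$ be the convolution of Proposition \ref{prop:conv} with parameter $\lambda$ and the bounded integrand $\sigma(u)\one_{\{|u|\le R\}}\one_{\{t<T_\infty\}}$. Put
\[
\tau_\lambda=\inf\{t:|Z(t)|_\infty\ge1\},\qquad \tau=T\wedge T_\infty\wedge\tau_\lambda.
\]
Proposition \ref{prop:conv} shows that $\Pro(\tau_\lambda\le T)\to0$ as $\lambda\to\infty$. It is therefore enough to prove, for each $\lambda$, that $u$ is almost surely bounded on $[0,\tau)$. The hypotheses are invariant under $u\mapsto-u$, so an upper bound suffices.

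\begin{lemma}\label{lem:majorant}
Let $K_1'=2^{-\beta}K_1$ and $L=2^{\gamma+1}K_2$. There are a constant $C_1$ and a continuous process $v\ge0$ on $[0,\tau)$ such that $u\le v+1$ and
\begin{equation}\label{eq:v}
dv=(\A v+C_1-K_1'v^\beta)\,dt+\Sigma\,dW,\qquad v(0)=u_0^+,\qquad |\Sigma|\le Lv^\gamma.
\end{equation}
If $\sigma$ does not change sign on $(R,\infty)$, then $\Sigma$ does not change sign.
\end{lemma}

\begin{proof}
On $[0,\tau)$ the process $w=u-Z$ satisfies $|w-u|\le1$ and
\[
dw=(\A w+F)\,dt+bw\,dW,\qquad F=f(u)+\lambda Z,\qquad b=\frac{\sigma(u)}{w}\one_{\{|u|>R\}}.
\]
Where $|u|>R$ we have $|w|\ge1$ and $|u|\le2|w|$, and $u$ and $w$ have the same sign. Hence $|b|\le L|w|^{\gamma-1}$. By Assumption \ref{a:f}, there is $C_1\ge0$ such that $F\le C_1-K_1'(w^+)^\beta$ wherever $w\ge-2$.

Let $v$ be the local solution of
\[
dv=(\A v+C_1-K_1'(v^+)^\beta)\,dt+\Sigma\,dW,\qquad \Sigma=b\one_{\{w>0\}}v,\qquad v(0)=u_0^+.
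\]
Proposition \ref{prop:pos} and the mild formulation give
\begin{equation}\label{eq:v-bound}
0\le v(t)\le|u_0|_\infty+C_1T+Z_0^\Sigma(t).
\end{equation}
Up to time $T_N$ the coefficient $b$ is bounded. So \eqref{eq:v-bound}, Proposition \ref{prop:conv} and Gr\"onwall's lemma show that $v$ exists on all of $[0,\tau)$.

Now localize so that all these processes are bounded, and consider $y=v-w$. Where $w\ge-2$, its drift satisfies
\[
C_1-K_1'v^\beta-F\ge K_1'\big((w^+)^\beta-v^\beta\big)\ge-C|y|.
\]
Where $w<-2$ we have $y\ge2$, so the drift is again at least $-C|y|$. The noise coefficient of $y$ is $by$ where $w>0$. Where $w\le0$ it is $-bw$, and there $|w|\le y$. Proposition \ref{prop:pos} gives $v\ge w$. Consequently $u\le v+1$ and $|\Sigma|\le L(w^+)^{\gamma-1}v\le Lv^\gamma$. The last assertion follows from the formula for $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
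Take $n=\gamma p$, so that $n>3\gamma>\kappa$. By \eqref{eq:v-bound} and Proposition \ref{prop:conv}, it suffices to show that
\begin{equation}\label{eq:goal}
\int_0^\tau|v(t)|_n^n\,dt<\infty\quad\text{almost surely.}
\end{equation}
Condition \eqref{eq:adm} holds. For $\phi=H$ and for $\phi(z)=|z|^n$,
\[
\langle C_1,\Psi_\phi\rangle\le C\iint v_s^{n-1}\le C|v|_{n-1}^{n-1}\le\tfrac14|v|_n^n+C.
\]
By Lemmas \ref{lem:ito} and \ref{lem:QH}, the drift of $\Y_H(v)$ is at most
\begin{equation}\label{eq:drift-H}
-\tfrac12|v|_n^n+C+P_H-K_1'\langle v^\beta,\Psi_H\rangle.
\end{equation}
Since $\Y_H\ge0$, an upper bound of the form $-\frac12|v|_n^n+C$ implies \eqref{eq:goal} by localizing and taking expectations.

\medskip\noindent\emph{Case (b).} Here $\beta\mu=\mu+1$. Jensen's inequality gives $S(s)v^\beta\ge v_s^\beta$, so by \eqref{eq:PH},
\[
\langle v^\beta,\Psi_H\rangle\ge\iint s^{-1-n\mu}H'(z)z^\beta\ge\frac{\delta^{1/\mu}}{\mu(n-1)}P_H.
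\]
Our choices of $\delta$ and $L$ give $\delta^{1/\mu}=cK_2^{-2/(1-\eta)}$. If $C_*$ is large enough, the last two terms of \eqref{eq:drift-H} therefore have a nonpositive sum.

\medskip\noindent\emph{The mass.} For the other two cases we use an observation from \cite{s-2025,sz-2025}. Test \eqref{eq:v} against $S(\e)1$, which satisfies $\A S(\e)1\le0$, and let $\e\to0$. This gives
\[
0\le|v(t)|_1\le|u_0|_1+C_1T|D|+\int_0^t\langle\Sigma,dW\rangle.
\]
A continuous local martingale that is bounded below converges and has finite quadratic variation. Thus $\sup_{t<\tau}|v(t)|_1$ and $\int_0^\tau\|\Sigma\|_W^2\,dt$ are almost surely finite. By stopping, we may assume that both are at most a constant $m$. Constants may now depend on $m$. By \eqref{eq:gauss},
\begin{equation}\label{eq:vs}
v_s\le Cs^{-d/2}.
\end{equation}

\medskip\noindent\emph{Case (c).} Here $\mu>\frac d2$, so \eqref{eq:vs} shows that $z\le\delta$ for all $s$ below some deterministic $s_0>0$. Hence $P_H\le C\int_{s_0}^\infty s^{-1-(n-1)\mu}ds\le C$, and \eqref{eq:drift-H} has the required form.

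\medskip\noindent\emph{Case (d).} Here $\mu=\frac d2$. We use $\phi(z)=|z|^n$, for which $P_\phi=0$ and $\Y_\phi=\int_0^\infty|v_s|_n^n\,ds$. For $r\le s/2$ we have $|v_s|_\infty^n\le Cs^{-d/2}|v_r|_n^n$. Averaging over $r$ gives
\[
z^n\le Cs^{\alpha}\Y_\phi,\qquad \alpha:=\frac{d(n-1)}2-1>0.
\]
So $z>\delta$ is possible only when $s\ge s_*$, where $s_*^{-\alpha}=C\Y_\phi$. The sign hypotheses give
\[
\int_D\|K(s,x,\cdot)\Sigma\|_W^2\,dx=\int_D\int_DK(2s,y,y')\Sigma(y)\Sigma(y')\Lambda(y,y')\,dy\,dy'\le Cs^{-d/2}\|\Sigma\|_W^2,
\]
where for white noise $\Lambda$ is the Dirac kernel. Together with \eqref{eq:vs}, this yields
\[
Q_\phi-Q_H\le C\|\Sigma\|_W^2\int_{s_*}^\infty s^{-1-\alpha}\,ds\le C_2\|\Sigma\|_W^2\,\Y_\phi.
\]
The drift of $\Y_\phi$ is therefore at most $-\frac12|v|_n^n+C+C_2\|\Sigma\|_W^2\Y_\phi$. Multiplying $\Y_\phi$ by $\exp(-C_2\int_0^t\|\Sigma\|_W^2\,dr)$, which lies in $[e^{-C_2m},1]$, removes the last term. This proves \eqref{eq:goal}.
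\end{proof}

\section{Proof of Theorem \ref{thm:explosion}}\label{S:explosion}

For Riesz noise, Proposition \ref{prop:pos} gives $u\ge0$, and $\sigma(u)\le C|u|$ near zero. For white noise, $\vt=1$. In both cases \eqref{eq:adm} holds for $v=u$ and $\Sigma=\sigma(u)$, with $L$ depending only on $\sigma$. Put
\[
q_0=\frac{d}{2\mu},\qquad q=\frac{d+2}{2\mu}=q_0+\frac1\mu.
\]
The hypothesis $\gamma>\gamma_2$ says that $q_0>1$. Since $\eta/\mu=\vt q_0$,
\begin{equation}\label{eq:q-kappa}
q-\kappa=(q_0-1)(1+\vt)>0.
\end{equation}
We may therefore use Section \ref{S:estimates} with $n=q$. We first need a lower bound on the noise.

\begin{lemma}\label{lem:lower}
There is $c_0>0$ such that $\|K(s,x,\cdot)\sigma(u)\|_W^2\ge c_0s^{-\eta}|u_s(x)|^{2\gamma}$ for all $s>0$, $x\in D$ and $u\in C_0(\bar D)$.
\end{lemma}

\begin{proof}
Let $\omega(y)=(1+|x-y|/\sqrt s)^{-2\eta}$. For $\psi\ge0$ we have $\|\psi\|_W^2\ge\frac12s^{-\eta}\langle\psi,\omega\rangle^2$. For Riesz noise this follows from $|y-y'|^{-2\eta}\ge s^{-\eta}\omega(y)\omega(y')$. For white noise it follows from the Cauchy--Schwarz inequality and $|\omega|_2^2\le2\sqrt s$. Take $\psi=K(s,x,\cdot)\sigma(u)$. By H\"older's inequality,
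\[
|u_s(x)|^\gamma\le\Big(\int_DK(s,x,y)|u|^\gamma\omega\,dy\Big)\Big(\int_DK(s,x,y)\omega^{-\frac1{\gamma-1}}\,dy\Big)^{\gamma-1}.
\]
The first factor is at most $\langle\psi,\omega\rangle/K_3$. The second is bounded by \eqref{eq:gauss}.
\end{proof}

Define the profile
\[
G(z)=\int_0^{|z|}\exp\big(-Br^{2-2\gamma}\big)\,dr,\qquad B=\frac{\mu}{c_0(\gamma-1)}.
\]
It has $G_0=0$, and $B$ is chosen so that $\frac{c_0}2|z|^{2\gamma}G''(z)=\mu zG'(z)$. Since $(2-q)\mu-\eta-2\gamma\mu=-1-q\mu$, Lemma \ref{lem:lower} gives $Q_G\ge\mu\iint s^{-1-q\mu}zG'(z)$. Thus
\[
P_G+Q_G\ge\mu q\iint s^{-1-q\mu}G(z).
\]
By convexity, $G(z)\ge G'(\delta)(|z|-\delta)^+$. In view of \eqref{eq:PH}, we can fix $\e>0$ so small that
\begin{equation}\label{eq:eps}
P_G+Q_G\ge\e P_H\qquad\text{and}\qquad\int_0^\infty\big(G(z)-\e H(z)\big)z^{-1-q_0}\,dz>0.
\end{equation}
The integral converges because $1<q_0<q$. Our two functionals are
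\[
Y=\Y_G-\e\Y_H,\qquad V=\Y_H.
\]
Neither depends on $f$. Let $M^Y$ and $M^V$ be the local martingale parts of $Y(u(t))$ and $V(u(t))$, and put $a(t)=1+|u(t)|_q^q$.

\begin{lemma}\label{lem:YV}
If $c_*$ is small enough, there are $c_1\in(0,\frac14]$ and $C$ such that, on $[0,T_\infty)$,
\begin{gather}
dY\ge(2c_1a-C)\,dt+dM^Y,\qquad dV\le Ca\,dt+dM^V,\label{eq:YV1}\\
d\langle M^Y\rangle+d\langle M^V\rangle\le CV^{1-\vt}a\,dt,\label{eq:YV2}\\
Y\le CV\le Ca^{d/(d+2)}.\label{eq:YV3}
\end{gather}
\end{lemma}

\begin{proof}
For $\phi\in\{G,H\}$ we have
\begin{equation}\label{eq:phi-bounds}
|\phi'(z)|\le C(|z|\wedge1)^{q-1},\qquad \phi(z)\le z\phi'(z)\le CH(z)\le C\min\{|z|,|z|^q\}.
\end{equation}
Since $(1-q)\mu=-1-(q_0-1)\mu$, Lemma \ref{lem:max} with $b=q-1$ and $e=q_0-1$ gives
\begin{equation}\label{eq:Psi}
|\Psi_\phi|_{q/(q_0-1)}\le C|u|_q^{q_0-1}.
\end{equation}
By \eqref{eq:weak-f}, $|f(u)|\le c_*|u|^{1+1/\mu}+C_f$. Because $(1+\frac1\mu)+(q_0-1)=q$, H\"older's inequality shows that
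\begin{equation}\label{eq:f-term}
|\langle f(u),\Psi_\phi\rangle|\le Cc_*a+CC_fa^{(q_0-1)/q},
\end{equation}
with $C$ independent of $f$.

By \eqref{eq:ito}, \eqref{eq:eps} and Lemma \ref{lem:QH}, the drift of $Y$ is at least
\[
\e|u|_q^q-\frac\e4a-|\langle f(u),\Psi_G\rangle|-\e|\langle f(u),\Psi_H\rangle|.
\]
For small $c_*$, \eqref{eq:f-term} and Young's inequality give the first half of \eqref{eq:YV1}. Inserting $|z|\le s^\mu u^*$ in \eqref{eq:PH} and integrating in $s$ gives $P_H\le C|u^*|_q^q\le Ca$. With Lemma \ref{lem:QH} and \eqref{eq:f-term}, this proves the second half.

Next, by \eqref{eq:holder} and \eqref{eq:adm},
\[
\|\Psi_\phi\sigma(u)\|_W^2\le C\langle|\Psi_\phi|,|u|\rangle^{1-\vt}\int_D|\Psi_\phi|^{1+\vt}(1+|u|)^\kappa\,dx.
\]
The last integral is at most $Ca$, by \eqref{eq:q-kappa}, \eqref{eq:Psi} and H\"older's inequality. If $\vt<1$, then $u\ge0$ and $\Psi_\phi\ge0$, and
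\[
\langle\Psi_\phi,u\rangle=\iint s^{-q\mu}z\phi'(z)\le CV.
\]
This proves \eqref{eq:YV2}. Finally, \eqref{eq:phi-bounds} gives $Y\le CV$ and
\[
V\le C\iint s^{-1-q_0\mu}\min\{s^\mu u^*,(s^\mu u^*)^q\}=C|u^*|_{q_0}^{q_0}\le C|u|_q^{q_0}.
\]
Since $q_0/q=d/(d+2)$, this is \eqref{eq:YV3}.
\end{proof}

The next lemma is where we need $\eta>0$. Since $\vt>0$, the martingales in \eqref{eq:YV2} are of lower order than the drift of $Y$.

\begin{lemma}\label{lem:blow}
For each $\Gamma>0$ there are $C$ and $R_0$ with the following property. If $R\ge R_0$, $Y(u_0)>R$ and $V(u_0)<\Gamma R$, then
\[
\Pro\big(T_\infty\le CR^{-2/d}\big)\ge1-CR^{-\vt}.
\]
The same bound holds conditionally when the solution is restarted at a later time.
\end{lemma}

\begin{proof}
Let $X(t)=R+\int_0^ta(r)\,dr$. With $\inf\emptyset=\infty$, define
\[
\tau=\inf\{t<T_\infty:|M^Y(t)|\vee|M^V(t)|\ge c_1X(t)\},\qquad \tau_j=\inf\{t<T_\infty:X(t)\ge2^jR\}.
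\]
Before $\tau$, \eqref{eq:YV1} gives $V\le CX$. By \eqref{eq:YV2}, both quadratic variations at time $\tau\wedge\tau_j\wedge T_\infty$ are at most $C(2^jR)^{2-\vt}$. On the event $\{\tau_{j-1}\le\tau<\tau_j\}$, one of the two stopped martingales reaches $c_12^{j-1}R$ in absolute value. Doob's inequality gives
\[
\Pro(\tau<\infty)\le C\sum_{j\ge1}(2^jR)^{-\vt}\le CR^{-\vt}.
\]
On $\{\tau=\infty\}$, for $t<1\wedge T_\infty$ and $R_0$ large,
\[
Y(u(t))\ge R+2c_1(X(t)-R)-C-c_1X(t)\ge c_1X(t).
\]
By \eqref{eq:YV3}, $X'=a\ge cX^{1+2/d}$. Since $X(0)=R$ and $X$ is finite before $T_\infty$, it follows that $1\wedge T_\infty\le CR^{-2/d}$. The right side is less than $1$ for large $R_0$. The argument uses only Lemma \ref{lem:YV}, so it also proves the conditional statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explosion}]
(a) Suppose that $v^\lambda/\lambda\to\psi\ne0$ in $C_0(\bar D)$ as $\lambda\to\infty$, and let $\phi\in\{G,H\}$. Substitute $s=\lambda^{-1/\mu}r$ and use dominated convergence, which \eqref{eq:phi-bounds} justifies. We obtain
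\begin{equation}\label{eq:asymp}
\lambda^{-q_0}\Y_\phi(v^\lambda)\longrightarrow\int_0^\infty\!\!\int_Dr^{-1-d/2}\phi(r^\mu\psi)\,dx\,dr=\frac{|\psi|_{q_0}^{q_0}}{\mu}\int_0^\infty\phi(z)z^{-1-q_0}\,dz.
\end{equation}
By \eqref{eq:eps}, for large $\lambda$ the function $v^\lambda$ satisfies the hypotheses of Lemma \ref{lem:blow} with $R=c\lambda^{q_0}$ and with $\Gamma$ independent of $\lambda$. Taking $v^\lambda=\lambda\psi$ proves (a).

(b) We steer the solution by a change of measure, as in support theorems \cite{bms}. The function $\sigma$ can vanish only at $0$. So we can choose a nonzero $\psi\in C_c(D)$ such that $\sigma(u_0+\lambda\psi)>0$ on the support of $\psi$ for all $\lambda\ge0$. By \eqref{eq:asymp}, for large $\lambda$ the function $u_0+\lambda\psi$ lies in a set
\[
\mathcal O=\{v\in C_0(\bar D):Y(v)>R,\ V(v)<\Gamma R\}
\]
from which Lemma \ref{lem:blow} gives explosion within time $t/2$ with probability at least $\frac12$. The set $\mathcal O$ is open, because $Y$ and $V$ are continuous by dominated convergence. It remains to find $t_0<t/2$ with $\Pro(T_\infty>t_0,\ u(t_0)\in\mathcal O)>0$.

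For $k\in C_c(D)$, consider the ordinary differential equation $y'(r)=k\sigma(y(r))$, $y(0)=u_0$, in $C_0(\bar D)$. The choice
\[
k(x)=\int_{u_0(x)}^{u_0(x)+\lambda\psi(x)}\frac{dz}{\sigma(z)}
\]
gives $y(1)=u_0+\lambda\psi$. By continuous dependence, there is $k\in C_c^\infty(D)$ for which $y$ exists on $[0,1]$ and $y(1)\in\mathcal O$.

This $k$ satisfies $|\langle k,\varphi\rangle|\le C\|\varphi\|_W$ for all $\varphi$. That is clear for white noise, and for Riesz noise it follows from $\|\varphi\|_W^2=c\int|\hat\varphi(\xi)|^2|\xi|^{2\eta-d}d\xi$. Hence $k=\sum_jh_jg_j$ weakly, for some $h\in\ell^2$. By Girsanov's theorem there is a measure $\tilde\Pro$, equivalent to $\Pro$, under which the processes $B_j(r)-h_jr/t_0$ are independent Brownian motions on $[0,t_0]$.

Fix $N>1+\sup_{r\le1}|y(r)|_\infty$. For $r\le1$ with $t_0r\le T_N$,
\[
u(t_0r)=S(t_0r)u_0+\int_0^rS(t_0(r-r'))\big[k\sigma(u(t_0r'))\big]\,dr'+\mathcal R(r).
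\]
Here $\mathcal R$ consists of the integral of $f(u)$ and the stochastic convolution under $\tilde\Pro$. By Proposition \ref{prop:conv}, $\tilde\E\sup_r|\mathcal R(r)|_\infty^p\le Ct_0$ for $t_0\le1$. The function $y$ satisfies the same equation with a remainder that tends to zero with $t_0$, because $S(t)\to I$ uniformly on compact subsets of $C_0(\bar D)$. By Gr\"onwall's lemma, the supremum of $|u(t_0r)-y(r)|_\infty$ over these $r$ tends to zero in $\tilde\Pro$-probability. So for small $t_0$, the event $\{T_N>t_0,\ u(t_0)\in\mathcal O\}$ has positive probability under $\tilde\Pro$, and hence under $\Pro$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
Part (a) follows from Theorem \ref{thm:global}. In (b) we have $\beta<1+\frac1\mu$, so \eqref{eq:weak-f} holds. In (c) the solution is global for large $K_1$ and can explode for small $K_1$. Proposition \ref{prop:pos} shows that the solutions are nonnegative. Applied to the difference of two of them, it shows that they decrease as $K_1$ increases. The explosion probability is thus nonincreasing in $K_1$, which gives $K_c$.
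\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{S:smooth}

Assumption \ref{a:W} holds with $\eta=0$. On a small ball the noise is nearly a single Brownian motion, so it moves each level set of $u$ almost rigidly. A functional that scales like $\sqrt u$ should then have negative drift, as it does for a scalar martingale. We construct such a functional that also controls a high $L^p$ norm.

Let $\sigma_+=\lim_{u\to+\infty}\sigma(u)/u^\gamma$ and $b=2\gamma-\frac32>\frac12$. Choose $\e$, and then $m>\max\{2,b/\e\}$, so that
\begin{equation}\label{eq:params}
0<\e<\min\Big\{\frac1{32\gamma^2},\frac1{2\gamma p}\Big\},\qquad \frac{8(\gamma-1)^2m}{(m\e-b)^2}\le\frac18.
\end{equation}
Put $\omega=\sigma_+^2\min_{\bar D}|g|^2/(8m)$ in case (a), and $\omega=K_1/m$ in case (b).

Define $\phi\in C^2([0,\infty))$ by $\phi(0)=\phi'(0)=0$ and $\phi''(z)=m(m-1)z^{m-2}(1-z^m)^+$. The ratio $\phi''(z)/z^{m-2}$ is nonincreasing, and integration gives
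\begin{equation}\label{eq:phi}
z\phi'\le m\phi,\qquad z^2\phi''\le mz\phi',\qquad z^2\phi''\le m^2z^m\one_{\{z<1\}},\qquad mz^m\one_{\{z<1\}}\le2z\phi'.
\end{equation}

Let $\Theta$ be smooth and convex, with $\Theta(u)=1$ for $u\le0$ and $\Theta(u)=u$ for $u\ge2$. Set
\[
v=\Theta(u)\ge1,\qquad \xi=\frac{\Theta'(u)\sigma(u)}{v}\,g\in\ell^2.
\]
Since $g$ is uniformly continuous, $\bar D$ is covered by finitely many small open balls $U_i$, with centers $x_i\in\bar D$, such that
\begin{equation}\label{eq:xi}
|\xi-v^{\gamma-1}\zeta_i|^2\le\omega v^{2\gamma-2}+C\quad\text{on }U_i\cap D,\qquad \zeta_i:=\sigma_+g(x_i).
\end{equation}
Choose nonnegative $\chi_i\in C_c^\infty(U_i)$, none vanishing identically on $D$, with $\sum_i\chi_i\ge1$ and $|\A\chi_i|\le C\chi_i^{1-\e}$ on $D$. High powers of ordinary cutoff functions have these properties. Define
\[
\nu_i(k)=\int_D\chi_i\,\phi(v/k)\,dx,\qquad \Phi=\sum_i\int_0^\infty k^{1/2}\nu_i(k)^\e\,\frac{dk}k.
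\]

Fix $i$ and drop it from $\nu_i$ and $\chi_i$. In this section $z=v/k$, and $[h]$ denotes $\int_D\chi h\,dx$. Put
\[
\Pi=[z\phi'(z)]=-k\partial_k\nu,\qquad \Xi=[z\phi'(z)\xi],\qquad
I=\nu^{\e-1}[z^2\phi''|\xi|^2]-(1-\e)\nu^{\e-2}|\Xi|^2.
\]
The quantity $\frac\e2I$ will be the second-order term in It\^o's formula for $\nu^\e$.

Up to time $T_N$, $\nu(k)$ is comparable to $\min\{k^{-1},k^{-m}\}$, and $\Pi+|\Xi|\le C\nu$. Since $\e<\frac12<b<m\e$, all the integrals in $k$ below converge absolutely, and integration by parts produces no boundary terms. In particular,
\begin{equation}\label{eq:J}
J:=\int_0^\infty k^b\nu^{\e-1}\Pi\,\frac{dk}k=\frac b\e\int_0^\infty k^b\nu^\e\,\frac{dk}k.
\end{equation}

\begin{lemma}\label{lem:I}
With $C$ independent of $u$,
\[
\int_0^\infty k^{1/2}I\,\frac{dk}k\le-\frac14|\zeta_i|^2J+2\omega\int_0^\infty k^{1/2}\nu^{\e-1}[z^2\phi''v^{2\gamma-2}]\,\frac{dk}k+C\Phi.
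\]
\end{lemma}

\begin{proof}
Let $\zeta=k^{\gamma-1}\zeta_i$ and $\mathcal E=\Xi-\Pi\zeta$, and define
\[
U=\nu^{\e-1}\big[z\phi'\,(|\xi|^2-|\xi-\zeta|^2)\big]=\nu^{\e-1}\big(2\mathcal E\cdot\zeta+\Pi|\zeta|^2\big).
\]
Differentiate the first expression, using $k\partial_kz=-z$, $k\partial_k\zeta=(\gamma-1)\zeta$ and $\Pi(2\mathcal E\cdot\zeta+\Pi|\zeta|^2)=|\Xi|^2-|\mathcal E|^2$. The result is
\[
I+k\partial_kU=-U+2(\gamma-1)\nu^{\e-1}\mathcal E\cdot\zeta-(1-\e)\nu^{\e-2}|\mathcal E|^2+\nu^{\e-1}[z^2\phi''|\xi-\zeta|^2].
\]
Integrate against $k^{1/2}\frac{dk}k$. Integration by parts replaces $k\partial_kU$ by $-\frac12U$. So $I$ has the same integral as
\[
-\tfrac12\nu^{\e-1}\Pi|\zeta|^2+\Big((2\gamma-3)\nu^{\e-1}\mathcal E\cdot\zeta-(1-\e)\nu^{\e-2}|\mathcal E|^2\Big)+\nu^{\e-1}[z^2\phi''|\xi-\zeta|^2].
\]
The first term contributes $-\frac12|\zeta_i|^2J$. Maximizing over $\mathcal E$ bounds the second by $2\gamma^2\nu^\e|\zeta|^2$. By \eqref{eq:params} and \eqref{eq:J}, it contributes at most $\frac18|\zeta_i|^2J$.

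In the third term only $z<1$ matters. There $1-z^{\gamma-1}\le(\gamma-1)|\log z|$, so \eqref{eq:xi} gives
\[
|\xi-\zeta|^2\le2\omega v^{2\gamma-2}+C+2(\gamma-1)^2|\zeta|^2(\log z)^2.
\]
The first two summands give the last two terms in the lemma, since $z^2\phi''\le m^2\phi$. For the third summand, \eqref{eq:phi} gives
\[
[z^2\phi''(\log z)^2]\le m^2\int_0^\infty2r\,[z^m\one_{\{z<e^{-r}\}}]\,dr\le4m\int_0^\infty re^{-mr}\,\Pi(ke^{-r})\,dr.
\]
The inequality $z\phi'\le m\phi$ implies $\nu(k)\ge e^{-mr}\nu(ke^{-r})$. Hence
\[
\nu^{\e-1}[z^2\phi''(\log z)^2]\le4m\int_0^\infty re^{-m\e r}\,(\nu^{\e-1}\Pi)(ke^{-r})\,dr.
\]
The integral of the right side against $k^b\frac{dk}k$ is $4m(m\e-b)^{-2}J$. By \eqref{eq:params}, the third summand contributes at most $\frac18|\zeta_i|^2J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Up to time $T_N$ the noise coefficient is Hilbert--Schmidt on $L^2(D)$. So $u$ is a variational solution with values in $H^1_0(D)$, and It\^o's formula applies to $\int_D\chi h(u)\,dx$ for $h\in C^2$ with $h'(0)=0$. (Apply the scalar formula to $S(r)u$ and let $r\to0$.)

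Take $h(u)=\phi(\Theta(u)/k)-\phi(1/k)$. This function is convex and nonnegative, and $h(0)=h'(0)=0$. After two integrations by parts, the contribution of $\A$ is at most
\[
\int_Dh(u)\,\A\chi\,dx\le C\int_D\chi^{1-\e}\phi(z)\,dx\le C\nu^{1-\e}\sum_j\nu_j^\e.
\]
Also, $\Theta'f+\frac12\Theta''\sigma^2|g|^2\le v(C-K_1v^{\beta-1})$. The martingale part of $d\nu$ is $\Xi\cdot dB$. Therefore
\[
d\nu^\e\le\Big(C\sum_j\nu_j^\e-\e K_1\nu^{\e-1}[z\phi'v^{\beta-1}]+\frac\e2I\Big)dt+\e\nu^{\e-1}\Xi\cdot dB.
\]
Integrate against $k^{1/2}\frac{dk}k$ and apply Lemma \ref{lem:I}. In case (a), the term containing $\omega$ in that lemma is at most $2\omega mJ\le\frac14|\zeta_i|^2J$, because $z^2\phi''\le mz\phi'$ and $v\le k$ on the support of $\phi''$. In case (b), $\beta-1=2\gamma-2$ and $\omega z^2\phi''\le K_1z\phi'$, so the dissipation absorbs that term. Summing over $i$, we find in both cases that
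\[
d\Phi\le C\Phi\,dt+dM,
\]
where $M$ is a local martingale and $C$ does not depend on $N$.

Thus $e^{-Ct}\Phi$ is a nonnegative local supermartingale, and $\Phi$ is almost surely bounded on $[0,T\wedge T_\infty)$ for every $T$. Each $\nu_i$ is nonincreasing in $k$, so $2k^{1/2}\nu_i(k)^\e\le\Phi$. It follows that
\[
|\{x:u(t,x)>k\}|\le C\sum_i\nu_i(k)\le C\Phi^{1/\e}k^{-1/(2\e)}.
\]
The same argument applies to $-u$. Since $\frac1{2\e}>\gamma p$, the norm $|\sigma(u)|_p$ is bounded on $[0,T\wedge T_\infty)$. By Proposition \ref{prop:conv}, $Z=Z_0^{\sigma(u)}$ is bounded there by a finite random variable $\bar Z$.

Finally, $w=u-Z$ solves $\partial_tw=\A w+f(w+Z)$, and $f(w+Z)\sgn(w)\le K_0$ wherever $|w|>\bar Z$. The weak maximum principle gives $|w|\le|u_0|_\infty+\bar Z+K_0T$. So $u$ is bounded on $[0,T\wedge T_\infty)$, and $T_\infty>T$ almost surely.
\end{proof}

\section{Comparison with Salins's result \cite{s-2022}}\label{S:comparison}

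In \cite{s-2022} the noise has modes $g_j=\lambda_je_j$, where $(e_j)$ is an orthonormal basis with $\A e_j=-\alpha_je_j$. The hypothesis is that, for some $\rho\in[2,\infty]$ and $\theta>0$,
\[
\sum_j\lambda_j^\rho|e_j|_\infty^2<\infty,\qquad\sum_j\alpha_j^{-\theta}|e_j|_\infty^2<\infty,\qquad\eta_S:=\theta\Big(1-\frac2\rho\Big)<1.
\]
For $\rho=\infty$ the first condition means $\sup_j\lambda_j<\infty$. The conclusion is global existence for $\gamma<1+(1-\eta_S)(\beta-1)/2$.

These noises satisfy Assumption \ref{a:W}. Let $\pi$ be the measure on $\mathbb N$ with weights $|e_j|_\infty^2$. The map $\psi\mapsto(\langle\psi,e_j\rangle/|e_j|_\infty)_j$ is a contraction from $L^1(D)$ to $L^\infty(\pi)$ and from $L^2(D)$ to $L^2(\pi)$. By the Riesz--Thorin theorem and H\"older's inequality,
\[
\|\psi\|_W\le|\lambda|_{L^\rho(\pi)}|\psi|_{p_0},\qquad\frac1{p_0}=\frac12+\frac1\rho.
\]
This is \eqref{eq:W} with $\eta=\frac d2(1-\frac2\rho)$. Weyl's law and the bound $|e_j|_\infty^2\ge1/|D|$ force $\theta>\frac d2$. Hence $\eta<\eta_S$ whenever $\rho>2$. In that case Theorem \ref{thm:global}(a) covers a strictly larger range than \cite{s-2022}, including equality in the condition there, for all $K_1,K_2>0$. When $\rho=2$ the map $g$ is continuous, and equality is covered by Theorem \ref{thm:global}(b) or Theorem \ref{thm:smooth}(b) under their respective hypotheses.

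The main example in \cite{s-2022} is the white noise equation
\[
\frac{\partial u}{\partial t}=\Delta u-|u|^{\beta-1}u+(1+|u|^\gamma)\dot W\quad\text{on }(0,\pi).
\]
Global existence is obtained there, with the help of Mueller's results, for $\gamma<\max\{\frac32,\frac{\beta+3}4\}$. Theorem \ref{thm:explosion} shows that this exponent is exact: above it, the solution explodes with positive probability from every initial datum.

Some questions remain. We do not determine $K_c$ in Corollary \ref{cor:phase}, or the behavior at $K_1=K_c$. Theorem \ref{thm:explosion} and Theorem \ref{thm:smooth}(a) both use a lower bound on the noise up to $\partial D$. They therefore say nothing about colored noises that degenerate at the boundary.

\appendix
\section{Proofs of Propositions \ref{prop:conv} and \ref{prop:pos}}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Choose $\alpha$ with $\frac{d+2}{2p}<\alpha<\frac{1-\eta}2$, and write $S_\lambda(t)=e^{-\lambda t}S(t)$. The factorization formula \cite[Section 5.3]{dpz} reads
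\[
Z_\lambda^\Sigma(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-r)^{\alpha-1}S_\lambda(t-r)\tilde Z(r)\,dr,\qquad
\tilde Z(t)=\int_0^t(t-r)^{-\alpha}S_\lambda(t-r)\Sigma(r)\,dW(r).
\]
The operator $S(t)$ maps $L^p(D)$ to $C_0(\bar D)$ with norm at most $Ct^{-d/(2p)}$. By H\"older's inequality and the lower bound on $\alpha$, the first integral defines a bounded map from $L^p((0,T)\times D)$ to $C([0,T];C_0(\bar D))$. By the Burkholder--Davis--Gundy inequality, \eqref{eq:holder-K} and Minkowski's inequality,
\[
\E|\tilde Z(t)|_p^p\le C\,\E\Big(\int_0^te^{-2\lambda(t-r)}(t-r)^{-2\alpha-\eta}|\Sigma(r)|_p^2\,dr\Big)^{p/2}.
\]
Young's convolution inequality now gives the claim, with $C_{T,\lambda}=C_T\big(\int_0^Te^{-2\lambda r}r^{-2\alpha-\eta}dr\big)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
We may assume that $y$ is bounded. Write $\Sigma=by$ and $F=cy+F_0$, where $c=-C\sgn(y)$. Then $b,c,F_0$ are bounded and predictable, and $F_0\ge0$. Set all three to zero after the stopping time. By \eqref{eq:holder-K},
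\[
\E|Z_0^\varphi(t)|_2^2\le C\int_0^t(t-r)^{-\eta}\,\E|\varphi(r)|_2^2\,dr.
\]
So the linear equation with these coefficients has a unique solution with locally bounded second moments in $L^2(D)$. It extends $y$, and we keep the same name for it.

Let $y^\e$ solve the same equation with $S(\e)g_j$ in place of $g_j$. This noise satisfies \eqref{eq:W} with the same constant, and $\sum_j|S(\e)g_j(x)|^2=\|K(\e,x,\cdot)\|_W^2\le C\e^{-\eta}$. So $y^\e$ is a variational solution. It\^o's formula for the squared $L^2$ norm of its negative part gives
\[
\E|(y^\e(t))^-|_2^2\le C_\e\int_0^t\E|(y^\e(r))^-|_2^2\,dr,
\]
and hence $y^\e\ge0$. The function $\Delta_\e(t)=\E|y^\e(t)-y(t)|_2^2$ satisfies
\[
\Delta_\e(t)\le C\int_0^t(t-r)^{-\eta}\Delta_\e(r)\,dr+C\,\E\int_0^t\!\!\int_D\big|(S(\e)-I)[K(t-r,x,\cdot)b(r)y(r)]\big|_{p_0}^2\,dx\,dr.
\]
By dominated convergence, the last term tends to zero, boundedly on bounded time intervals. The singular Gr\"onwall lemma gives $\Delta_\e(t)\to0$. Thus $y\ge0$.
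\end{proof}

\end{document}
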